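\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tip}{\mathrm{tip}}
\newcommand{\depth}{\mathrm{depth}}
\newcommand{\opt}{\nu_{\mathrm{opt}}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Smp}{\mathcal{S}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title{How to Train One Neuron, and Why Not Two}
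\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of fitting a network with $k$ hidden ReLU neurons to $n$ labeled points in $\R^d$, so as to minimize the sum of the $p$th powers of the errors. Solving it exactly is W[1]-hard with respect to $d$, even for $k=1$. Froese, Hertrich and Niedermeier raised the question of approximating it in fixed-parameter time, and we answer this question for every $k$. For $k=1$ we give a randomized $(1+\eps)$-approximation whose running time is $(O(1/\eps))^{d+1}$ times a fixed polynomial. For every $k\ge2$, no fixed-parameter algorithm achieves even the ratio $2^{\poly(n)}$, unless $\mathrm{FPT}=\mathrm{W[1]}$.

For networks with positive output weights, the hardness is due entirely to large numbers. On integer data of polynomial magnitude, we compute a $(1+\eps)$-approximation in $n\cdot\poly(\log n,1/\eps)$ time, for any fixed $d$ and $k$. The technique also applies to max-affine regression, and to minimizing sums of quasiconvex functions.
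\end{abstract}

\section{Introduction}

Training a neural network is a shape fitting problem. We are given points $x_1,\ldots,x_n\in\R^d$ with labels $y_1,\ldots,y_n\in\R$, and we look for a function, from a prescribed family, whose graph passes close to the data. The most basic family consists of the \emph{networks with $k$ ReLU neurons},
\[
  \phi(x)=\sum_{j=1}^k a_j\,\bigl[\ip{w_j}{x}+b_j\bigr]_+,
  \qquad a_j\in\{-1,1\},\quad [z]_+=\max(z,0).
\]
The quality of the fit is usually measured by $\sum_i|\phi(x_i)-y_i|^p$, with $p=2$ the common choice.

Exact algorithms for this problem are slow. Arora \textit{et al.} \cite{ABMM18} solve it, for convex losses, by trying all the roughly $n^{dk}$ ways in which the neurons can split the data. Froese, Hertrich and Niedermeier \cite{FHN22} showed that already for one neuron the problem is W[1]-hard with respect to $d$. Under the Exponential Time Hypothesis (ETH) it cannot be solved in $f(d)n^{o(d)}$ time. Approximation in polynomial time is hard as well, as shown by Goel \textit{et al.} \cite{GKMR21}. Froese \textit{et al.} therefore proposed to relax both requirements, and to look for approximation algorithms that run in \emph{fixed-parameter time}, that is, in $f(d)$ times a fixed polynomial.

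Part of the answer is known. Froese and Hertrich \cite{FH23} proved that for $k\ge4$ it is W[1]-hard to decide whether the data can be fitted with no error, and this excludes any approximation ratio. Such an argument is not available for one neuron, where a perfect fit is found by linear programming. Nor is it available for \emph{positive} networks (all $a_j=1$), where a perfect fit is found in fixed-parameter time \cite{FH23}. On the algorithmic side, Dey \textit{et al.} \cite{DWX20} obtain the ratio $n/s$ for one neuron in $n^{O(s)}$ time. The other algorithms we know of have an additive error, and assume either bounded weights \cite{GKMR21} or a well behaved distribution of the points \cite{DGKKS20}.

One reason for hope is that the \emph{maximum} error of a single neuron can be minimized in polynomial time \cite{FHN22}. For circles, spheres and cylinders, Har-Peled \cite{Har07} showed how to pass from the maximum error to the sum of errors. He observed that the sum is nearly determined by a few levels, and that a deep level of the input is a shallow level of a suitable random sample. Shallow levels can then be handled with the tools developed for the maximum error.

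We follow this plan. In \cite{Har07} the last step uses coresets, and for a neuron there are none. Indeed, if the points are in convex position and all the labels are zero, then any one point can be the only one with a nonzero error. We therefore give up on approximating the price everywhere. We only look for a solution whose levels are no worse than those of the optimum, and for this purpose Helly's theorem can replace the coreset.

\paragraph{Our Results.}
Let $L$ denote the bit length of the input, and let $p>0$ be fixed. For one neuron, we compute a $(1+\eps)$-approximation in $(O(1/\eps))^{d+1}\poly(L,1/\eps)$ time. Nothing is assumed about the points, the labels or the weights. For fixed $d$, the running time is $O(n\log n+n/\eps^{d+1})$. Under ETH, the exponent of $1/\eps$ has to be linear in $d$. The same method gives an $O(d)$-approximation in polynomial time.

For every $k\ge2$, we show that no fixed-parameter algorithm achieves the ratio $g(d)2^{\poly(n)}$, for any computable $g$, unless $\mathrm{FPT}=\mathrm{W[1]}$. This holds both for general networks and for positive ones. Thus, training can be approximated in fixed-parameter time exactly when $k=1$.

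The hard instances contain numbers with polynomially many bits, and for positive networks this cannot be avoided. If the data consists of integers in $[-\Delta,\Delta]$, then for any fixed $d$ and $k$ we $(1+\eps)$-approximate the best positive network in $n\cdot\poly(\log(n\Delta),1/\eps)$ time. This algorithm works for every symmetric norm of the errors.

\paragraph{Related techniques.}
Aronov and Har-Peled \cite{AH08} used sampling to approximate the smallest number of violated constraints in a linear program, in $n(\eps^{-1}\log n)^{O(d)}$ time. Lemma~\ref{lem:sample} treats the same question for convex constraints, by combining the sampling lemma of \cite{Cla95,GW01} with the thinning argument of \cite{CS89}. Obtaining a ratio that depends on the dimension, by hoping that a sparse sample has no outliers, goes back at least to \cite{BK02}. For several neurons we use the coresets of Edwards and Varadarajan \cite{EV05}, and the peeling method of Agarwal \textit{et al.} \cite{AHY08}. Varadarajan and Xiao \cite{VX12} used these coresets to minimize sums of distances in projective clustering.

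\paragraph{Comment on running time.}
Bounds that mention $L$ count bit operations, and assume rational data and rational $p$. Bounds for fixed dimension refer to expected time on a real RAM that can compute a power, and draw a geometric random variable, in constant time. The algorithms succeed with probability at least $1/2$. This can be amplified by repeating them and keeping the best solution.

\paragraph{Paper organization.}
Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:levels} expresses the price of a solution in terms of its levels. The reduction for one neuron is in Section~\ref{sec:reduction}, and Section~\ref{sec:grid} extends it to several neurons on integer data. The lower bound is proved in Section~\ref{sec:lower}. Section~\ref{sec:main} assembles the main result and gives applications, and Section~\ref{sec:conclusions} lists open problems.

\section{Preliminaries}
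\label{sec:prelim}

Throughout, $0<\eps\le1$. A \emph{constraint} is a closed convex subset of $\R^D$, and a point \emph{violates} a constraint if it lies outside it. Families of constraints are finite, and may contain repetitions. The \emph{depth} of a point $\theta$ with respect to a family, denoted by $\depth(\theta)$, is the number of constraints it violates.

A family $\HH$ is \emph{feasible} if its members have a common point. In this case there is a unique common point of minimum Euclidean norm. We call it the \emph{tip} of $\HH$, and denote it by $\tip(\HH)$. The tip of the empty family is the origin.

\begin{observation}
\label{obs:basis}
Every feasible family $\HH$ has a subfamily $\BB$ of at most $D$ constraints, called a \emph{basis}, such that $\tip(\Smp)=\tip(\HH)$ whenever $\BB\subseteq\Smp\subseteq\HH$.
\end{observation}

\begin{proof}
Let $\theta=\tip(\HH)$. The members of $\HH$ and the open ball of radius $\|\theta\|$ around the origin have no common point. By Helly's theorem, at most $D+1$ of these sets already have no common point. The ball is one of them, as $\HH$ is feasible. Let $\BB$ consist of the others. Every common point of $\Smp$ has norm at least $\|\theta\|$, and $\theta$ is such a point.
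\end{proof}

If the constraints are given by linear inequalities, then testing feasibility and computing the tip is a convex quadratic program, which takes polynomial time \cite{KTK80}. For fixed $D$, and constraints of constant complexity, it is an LP-type problem, which takes expected linear time \cite{Cla95,MSW96}.

\subsection{Problem Statement}

\subsubsection{The Single Neuron Case}
\label{sec:single}

A single neuron with $a_1=1$ is encoded by a point $\theta=(w,b)\in\R^{d+1}$. The case $a_1=-1$ reduces to this one by negating the labels. The \emph{residual} of the $i$th point is
\[
  r_i(\theta)=\Bigl|\,[\ip{w}{x_i}+b]_+-y_i\Bigr|,
\]
and the \emph{price} of $\theta$ is $\nu(\theta)=\sum_i r_i(\theta)^p$. For $p=0$, the price is the number of nonzero residuals. We write $\opt$ for the minimum price.

The function $r_i$ need not be convex. However, $[\,\cdot\,]_+$ is monotone and continuous, so the condition $r_i(\theta)\le t$ confines $\ip{w}{x_i}+b$ to a closed interval. Hence $\{\theta : r_i(\theta)\le t\}$ is a slab, a halfspace, or the empty set. In general, we call $f:\R^D\to[0,\infty]$ \emph{quasiconvex} if all the sets $\{f\le t\}$ are closed and convex. The price of a neuron is thus a sum of $n$ quasiconvex functions.

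\subsubsection{The General Problem}
\label{sec:general}

Residuals and prices are defined in the same way for $k$ neurons. A positive network is encoded by $\theta=(w_1,b_1,\ldots,w_k,b_k)\in\R^D$, where $D=k(d+1)$. It can be written as
\begin{equation}
\label{eq:model}
  \phi_\theta(x)=\max_{S\in\PP}\ell_S(\theta,x),
  \qquad\text{where}\quad
  \ell_S(\theta,x)=\sum_{j\in S}\bigl(\ip{w_j}{x}+b_j\bigr),
\end{equation}
and $\PP$ consists of all the subsets of $\{1,\ldots,k\}$. We allow any nonempty collection $\PP$ of subsets, and refer to \eqref{eq:model} as a \emph{convex model}. The collection of singletons gives the maximum of $k$ affine functions.

We also allow other ways of aggregating the residuals. A norm on $\R^n$ is \emph{symmetric} if it is invariant under permutations and sign changes of the coordinates. For $p>0$, it defines the \emph{symmetric price} $\|(r_1^p,\ldots,r_n^p)\|$. Examples are the sum, the maximum, and the sum of the $m$ largest terms. We scale the norm so that $\|v\|_\infty\le\|v\|\le n\|v\|_\infty$.

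All these minima are attained. Indeed, once we fix the linear piece used at each data point, the possible vectors $(\phi(x_i)-y_i)_i$ form a polyhedron.

\section{From Prices to Levels}
\label{sec:levels}

Let $f_1,\ldots,f_n$ be quasiconvex functions on $\R^D$, and let $F=\sum_i f_i$. Fix a step $\delta>0$ and an integer $J$. A \emph{ladder} for $f_i$ is a sequence of constraints $C_{i,0}\subseteq\cdots\subseteq C_{i,J-1}$ such that
\[
  \{f_i\le j\delta\}\subseteq C_{i,j}\subseteq\{f_i\le(j+1)\delta\}.
\]
The sets $\{f_i\le j\delta\}$ themselves form a ladder. The slack is there so that we can use rational coefficients.

\begin{lemma}
\label{lem:ladder}
With respect to the $nJ$ constraints of the ladders, every $\theta$ satisfies $\depth(\theta)\le F(\theta)/\delta+n$. If $\depth(\theta)<J$, then also $F(\theta)\le\delta(\depth(\theta)+n)$.
\end{lemma}

\begin{proof}
The point $\theta$ violates a prefix of the $i$th ladder, say of length $n_i$. If $n_i>0$ then $f_i(\theta)>(n_i-1)\delta$. If $n_i<J$ then $f_i(\theta)\le(n_i+1)\delta$. Now sum over $i$.
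\end{proof}

\subsection{Variants}

For a symmetric price, we have to control each level separately. For a nonnegative vector $r\in\R^n$, let $c_r(t)$ be the number of coordinates larger than $t$. Given $0<\alpha\le\beta$, let $t_0$ be the largest power of two not exceeding $\alpha(\eps/n)^{1/p}$. The set of \emph{thresholds} $T=T(\alpha,\beta)$ consists of $0$ and of the numbers $t_0(1+\eps)^j$, for $j=0,1,\ldots$, up to the first one that is at least $\beta$. Its size is $O(\eps^{-1}\log(2n\beta/(\eps\alpha)))$.

\begin{lemma}
\label{lem:levels}
Let $r$ and $r^*$ be nonnegative vectors, where either $r^*=0$ or $\|r^*\|_\infty\in[\alpha,\beta]$. Suppose that
\begin{equation}
\label{eq:levels}
  c_r\bigl((1+\eps)t\bigr)\le(1+\eps)\,c_{r^*}(t)\qquad\text{for all }t\in T.
\end{equation}
Then every symmetric price of $r$ is at most $(1+\eps)^{2p+2}$ times that of $r^*$.
\end{lemma}

\begin{proof}
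If $r^*=0$, then the threshold $t=0$ shows that $r=0$. So assume that $r^*\neq0$. For $s\ge(1+\eps)t_0$, let $t$ be the largest threshold with $(1+\eps)t\le s$. If $t$ is the last threshold, then $c_{r^*}(t)=0$, and so $c_r(s)=0$. Otherwise $t>s/(1+\eps)^2$. In both cases,
\[
  c_r(s)\le(1+\eps)\,c_{r^*}\bigl(s/(1+\eps)^2\bigr).
\]
The sum of the $m$ largest numbers among $r_1^p,\ldots,r_n^p$ is
\[
  \Sigma_m(r)=\int_0^\infty\min\bigl(m,c_r(s)\bigr)\,p s^{p-1}\,ds.
\]
Splitting the integral at $(1+\eps)t_0$, we get
\[
  \Sigma_m(r)\le n(1+\eps)^pt_0^p+(1+\eps)^{2p+1}\Sigma_m(r^*)\le(1+\eps)^{2p+2}\Sigma_m(r^*),
\]
since $nt_0^p\le\eps\alpha^p\le\eps\Sigma_m(r^*)$. By Ky Fan's dominance theorem \cite{Fan51}, an inequality between two nonnegative vectors that holds for the sum of the $m$ largest coordinates, for every $m$, holds for every symmetric norm.
\end{proof}

\section{The Reduction}
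\label{sec:reduction}

By Lemma~\ref{lem:ladder}, to train a neuron it suffices to find a point of nearly minimum depth. This depth is large, but the optimum is shallow with respect to a random sample. If we remove the few sampled constraints that the optimum violates, then the tip of the remaining ones is almost as good as the optimum. We do not know which constraints to remove, so we thin the sample at random.

A \emph{$\rho$-sample} of a family contains each member independently with probability $\rho$.

\begin{lemma}
\label{lem:sample}
Let $\HH$ be a family of constraints in $\R^D$, let $\theta^*$ be a point of depth $m$, and let $0<\rho\le\pi\le1$. With probability at least
\[
  \tfrac12\,(\rho/\pi)^D(1-\rho)^m,
\]
a $\rho$-sample of $\HH$ is feasible, and its tip has depth at most $m+2D/\pi$.
\end{lemma}

\begin{proof}
Let $\HH^*$ consist of the constraints that contain $\theta^*$, and let $\RR$ be a $\pi$-sample of $\HH^*$. For $h\in\HH^*$, let $E_h$ be the event that $\tip(\RR\setminus\{h\})$ violates $h$. This event is independent of whether $h\in\RR$.

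If $E_h$ holds and $h\in\RR$, then removing $h$ changes the tip of $\RR$, so $h$ belongs to every basis of $\RR$. There are at most $D$ such constraints, and hence $\sum_h\pi\Pr[E_h]\le D$. On the other hand, if $\tip(\RR)$ violates $h$, then $h\notin\RR$ and $E_h$ holds. So $\tip(\RR)$ violates at most $D/\pi$ members of $\HH^*$ in expectation. By Markov's inequality, with probability at least $1/2$ its depth in $\HH$ is at most $m+2D/\pi$. Fix such an $\RR$, and a basis $\BB$ of it.

Generate a $\rho$-sample $\Smp$ of $\HH$ by keeping each member of $\RR$ with probability $\rho/\pi$, and each member of $\HH\setminus\HH^*$ with probability $\rho$. With probability at least $(\rho/\pi)^D(1-\rho)^m$, we keep all of $\BB$ and nothing from $\HH\setminus\HH^*$. Then $\BB\subseteq\Smp\subseteq\RR$, and $\tip(\Smp)=\tip(\RR)$.
\end{proof}

\paragraph{The construction.}
A \emph{trial} takes a $\rho$-sample of the ladders of $f_1,\ldots,f_n$, and returns its tip if it is feasible. Only the first sampled constraint of each ladder matters. Thus, a trial draws $n$ geometric random variables, and computes the tip of at most $n$ constraints.

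Suppose we are given a number $U>0$, and let $\theta^*$ be any point with $F(\theta^*)\le U$. We may assume that $n\ge D$, by adding functions that are identically zero. Set
\[
  \delta=\frac{\eps U}{8n},\qquad J=\Bigl\lceil\frac{12n}{\eps}\Bigr\rceil,\qquad
  \pi=\frac Dn,\qquad\rho=\frac{\eps\pi}{9}.
\]
By Lemma~\ref{lem:ladder}, the depth of $\theta^*$ is $m\le F(\theta^*)/\delta+n\le9n/\eps$. So $\rho m\le D$, and $(1-\rho)^m\ge e^{-2D}$. By Lemma~\ref{lem:sample}, with probability at least $\frac12(\eps/(9e^2))^D$ the trial returns a point $\theta$ of depth at most $m+2n<J$. Using Lemma~\ref{lem:ladder} again,
\[
  F(\theta)\le\delta(m+3n)\le F(\theta^*)+4n\delta=F(\theta^*)+\eps U/2.
\]

We can also trade accuracy for a constant probability of success. Set $\delta=U/n$, $J=(8D+3)n$, and $\rho=\pi=1/(4n)$. Now $m\le2n$, and $(1-\rho)^m\ge1/2$. With probability at least $1/4$, the trial returns a point of depth at most $(8D+2)n<J$, and its value is at most $(8D+3)U$. We have proved the following.

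\begin{theorem}
\label{thm:reduction}
Let $F$ be a sum of $n$ quasiconvex functions on $\R^D$, let $U>0$, and let $\theta^*$ be a point with $F(\theta^*)\le U$. Given $U$, one can obtain each of the following by computing the tip of a single random family, which has at most one constraint per function.
\begin{enumerate}[label=(\Alph*),itemsep=0pt]
\item A point $\theta$ with $F(\theta)\le F(\theta^*)+\eps U/2$, with probability at least $\frac12(\eps/67)^D$.
\item A point $\theta$ with $F(\theta)\le(8D+3)U$, with probability at least $1/4$.
\end{enumerate}
\end{theorem}

\section{Several Neurons on a Grid}
\label{sec:grid}

In this section we fit a convex model, under a symmetric price. The parameters $d$, $k$ and $p>0$ are fixed, and all the coordinates and labels are integers in $[-\Delta,\Delta]$, where $\Delta\ge2$. We call a quantity \emph{small} if it is bounded by $\poly(\log(n\Delta),1/\eps)$.

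The condition $r_i(\theta)\le t$ is no longer convex. It holds if and only if $\theta$ satisfies the \emph{upper constraint}
\[
  \mathsf{U}(i,t)=\{\theta:\phi_\theta(x_i)\le y_i+t\},
\]
and at least one of the \emph{lower constraints}
\[
  \mathsf{L}(i,t,S)=\{\theta:\ell_S(\theta,x_i)\ge y_i-t\},\qquad S\in\PP.
\]
The upper constraints have no coreset, but they are convex, so we can treat them as before. The choice of a lower constraint is not convex. However, together with the upper constraint, it places $(x_i,y_i)$ in one of $|\PP|$ slabs, and for covering by slabs there is a coreset.

\begin{defn}
Let $V$ be a finite multiset of vectors. A subset $Q\subseteq V$ is a \emph{$K$-kernel} of $V$ if the following holds for all linear functions $\psi_1,\ldots,\psi_K$ and all $t\ge0$. If every $v\in Q$ has $|\psi_h(v)|\le t$ for some $h$, then every $v\in V$ has $|\psi_h(v)|\le(1+\eps)t$ for some $h$.
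\end{defn}

The next lemma is due to Edwards and Varadarajan. We include a proof of the form we need.

\begin{lemma}[\cite{EV05}]
\label{lem:kernel}
For fixed $m$ and $K$, any $n$ integer vectors in $[-\Delta,\Delta]^m$ have a $K$-kernel of size $\poly(\log\Delta,1/\eps)$, which can be computed in $n\cdot\poly(\log\Delta,1/\eps)$ time.
\end{lemma}

\begin{proof}
We use induction on $K$. For $K=0$ any single vector is a kernel, since the premise is false. For $K>0$, let $\eta=\eps3^{-m}$. We describe a recursive procedure that receives a subset $C\subseteq V$ and linearly independent vectors $v_1,\ldots,v_l\in V$. It starts with $C=V$ and $l=0$.

Let $\Pi$ be the projection onto the orthogonal complement of $v_1,\ldots,v_l$. The vectors of $C$ with $\Pi v=0$ form the \emph{zero cell}. For any other $v\in C$, the number $\|\Pi v\|^2$ is a ratio of two positive integer Gram determinants, so $(m\Delta)^{-m}\le\|\Pi v\|\le m\Delta$. Group these vectors by the integer $a$ with $2^a\le\|\Pi v\|<2^{a+1}$. Split each group into \emph{cells}, according to the position of $\Pi v$ in a grid whose cubes have diameter at most $\eta2^a$. There are $O(\eps^{-m}\log\Delta)$ cells. For each nonempty cell $C'$, add a $(K-1)$-kernel of $C'$ to $Q$. Unless $C'$ is the zero cell, recurse on $C'$ and $v_1,\ldots,v_l,v$, for every $v$ in that kernel. The depth of the recursion is at most $m$, which gives the bounds on size and time.

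Suppose now that $Q$ satisfies the premise, and fix $v\in V$. Follow the cells containing $v$ down the recursion. If $\psi_1,\ldots,\psi_{K-1}$ suffice for the kernel of the current cell, then we are done by induction. Otherwise, this kernel has a vector on which $|\psi_K|\le t$, and we enter the call made for it. If the first case never occurs, we collect vectors $v_1,\ldots,v_l$, and finally a vector $v'$ in the same zero cell as $v$. On all of them $|\psi_K|\le t$.

Let $u_1,\ldots,u_l$ be the unnormalized Gram--Schmidt vectors of $v_1,\ldots,v_l$. For any two vectors in the cell from which $v_h$ was taken, the coefficients along $u_h$ differ by at most $\eta$. This cell contains $v_h,\ldots,v_l$, $v'$ and $v$. In particular, for $g<h$, the coefficient of $v_h$ along $u_g$ is at most $2$ in absolute value. So $|\psi_K(u_h)|\le t+2\sum_{g<h}|\psi_K(u_g)|$, which gives $|\psi_K(u_h)|\le3^{h-1}t$. Finally, $v-v'$ is a combination of $u_1,\ldots,u_l$ with coefficients in $[-\eta,\eta]$. Hence $|\psi_K(v)|\le t+\eta3^mt=(1+\eps)t$.
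\end{proof}

Fix an optimal solution $\theta^*$, with residual vector $r^*$, and write $c^*(t)=c_{r^*}(t)$. For each $i$, let $S_i\in\PP$ be a piece that attains the maximum in $\phi_{\theta^*}(x_i)$.

\begin{lemma}
\label{lem:range}
Either $r^*=0$, or $\|r^*\|_\infty$ lies between $\alpha=((D+1)\Delta)^{-(D+1)}$ and $\beta=n^{1/p}\Delta$.
\end{lemma}

\begin{proof}
The price of $\theta=0$ is at most $n\Delta^p$, which gives the upper bound. Consider the linear program, in the variables $\theta$ and $t$, that minimizes $t$ subject to $\theta\in\mathsf{U}(i,t)\cap\mathsf{L}(i,t,S_i)$ for all $i$. Its value is between $0$ and $\|r^*\|_\infty$. If the value is zero, then there is a perfect fit, and $r^*=0$. Otherwise, by Cramer's rule, it is a positive fraction whose denominator is at most $(D+1)!\,\Delta^{D+1}$.
\end{proof}

\paragraph{The construction.}
Let $T=T(\alpha,\beta)$. There are at most $n'=n|T|(2^k+1)$ upper and lower constraints with thresholds in $T$. Let $\VV$ be the set of tips of all their feasible subfamilies. By Observation~\ref{obs:basis}, $|\VV|\le(n'+1)^D$. Set
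\[
  \lambda=\ln\bigl(8|T|(n'+1)^D\bigr)\qquad\text{and}\qquad\kappa=\lceil6\lambda/\eps\rceil.
\]
Both $|T|$ and $\kappa$ are small.

As in \cite{Har07}, we compute a gradation $I_0\supseteq I_1\supseteq\cdots\supseteq I_{\lceil\log_2n\rceil}$. Here $I_0=\{1,\ldots,n\}$, and $I_{j+1}$ is a $\frac12$-sample of $I_j$. Identify the index $i$ with the vector $v_i=(x_i,1,y_i)$. From each $I_j$ we peel $\kappa+1$ \emph{layers}, each a $|\PP|$-kernel of what the previous layers left. Let $Q_j$ be the union of these layers. Its size is small.

The right sample for a threshold $t$ is the one in which $\theta^*$ becomes shallow. Formally, let $j(t)$ be the least $j\ge0$ with $2^{-j}c^*(t)\le\kappa/2$. Let $\GG$ be the family that contains, for each $t\in T$ and each $i\in I_{j(t)}$ with $r_i^*\le t$,
\begin{itemize}[itemsep=0pt]
\item the upper constraint $\mathsf{U}(i,t)$, and
\item the lower constraint $\mathsf{L}(i,t,S_i)$, provided that $i\in Q_{j(t)}$.
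\end{itemize}
The family $\GG$ is feasible, since $\theta^*$ satisfies it. It is not known to the algorithm.

\begin{lemma}
\label{lem:good}
With probability at least $3/4$, both of the following hold.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item For every $t\in T$, at most $\kappa$ indices $i\in I_{j(t)}$ have $r_i^*>t$.
\item The residual vector $r$ of $\tip(\GG)$ satisfies \eqref{eq:levels}.
\end{enumerate}
\end{lemma}

\begin{proof}
For a fixed $t$, the count in (i) has expectation at most $\kappa/2$. By the Chernoff bound, (i) fails with probability at most $|T|e^{-\kappa/6}\le1/8$.

For $\theta\in\VV$ and $t\in T$, let
\[
  X(\theta,t)=\{i : r_i^*\le t\text{ and }r_i(\theta)>(1+\eps)t\}.
\]
These sets do not depend on the gradation. Suppose that $|X(\theta,t)|>\eps c^*(t)$. If $j(t)=0$, then this set meets $I_{j(t)}$. Otherwise $2^{-j(t)}c^*(t)>\kappa/4$, and it misses $I_{j(t)}$ with probability at most $e^{-\eps\kappa/4}\le e^{-\lambda}$. So, with probability at least $7/8$, all the sets this large meet their samples. Assume that this happens, and that (i) holds.

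Let $\theta=\tip(\GG)$, and note that $\theta\in\VV$. Fix $t\in T$, and let $j=j(t)$. We claim that $X(\theta,t)$ misses $I_j$. For $S\in\PP$, let $\psi_S$ be the linear function with $\psi_S(x,1,y)=\ell_S(\theta,x)-y$. Every $i\in Q_j$ with $r_i^*\le t$ has both its constraints in $\GG$, so $|\psi_{S_i}(v_i)|\le t$. By (i), one of the $\kappa+1$ layers consists only of such indices. This layer is a kernel of a superset of $I_j\setminus Q_j$. Hence every $i\in I_j\setminus Q_j$ has $|\psi_S(v_i)|\le(1+\eps)t$ for some $S$.

It follows that every $i\in I_j$ with $r_i^*\le t$ has $\phi_\theta(x_i)\ge y_i-(1+\eps)t$. Its upper constraint gives $\phi_\theta(x_i)\le y_i+t$, and the claim follows. Therefore $|X(\theta,t)|\le\eps c^*(t)$, and
\[
  c_r\bigl((1+\eps)t\bigr)\le c^*(t)+|X(\theta,t)|\le(1+\eps)c^*(t).\qedhere
\]
\end{proof}

\paragraph{Implementation details.}
It remains to find $\tip(\GG)$. Guessing $j(t)$ for all the thresholds is too expensive, but a basis involves only $D$ of them.

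A \emph{bundle} is a family of one of three kinds: the family $\{\mathsf{U}(i,t):i\in I_j\}$, for some $j$ and some $t\in T$; a single constraint $\mathsf{L}(i,t,S)$, with $i\in\bigcup_jQ_j$, $t\in T$ and $S\in\PP$; or the empty family. The number $\Gamma$ of bundles is small. In one round, the algorithm picks $D$ bundles uniformly and independently, and takes a $\frac{1}{\kappa+1}$-sample $\Smp$ of their union. If $\Smp$ is feasible, it computes the price of $\tip(\Smp)$.

Assume that the conclusions of Lemma~\ref{lem:good} hold, and let $\BB$ be a basis of $\GG$. By (i), each member of $\BB$ lies in a bundle that has at most $\kappa$ members outside $\GG$. Therefore $\BB\subseteq\Smp\subseteq\GG$ with probability at least
\[
  \Gamma^{-D}\Bigl(\frac1{\kappa+1}\Bigr)^{D}\Bigl(1-\frac1{\kappa+1}\Bigr)^{D\kappa}
  \ge\bigl(e\Gamma(\kappa+1)\bigr)^{-D},
\]
and in this case $\tip(\Smp)=\tip(\GG)$. The algorithm performs $\lceil2(e\Gamma(\kappa+1))^D\rceil$ rounds, which is a small number, and returns the cheapest solution found. It succeeds with probability at least $\frac34(1-e^{-2})>\frac12$. Applying Lemma~\ref{lem:levels}, and dividing $\eps$ by a constant, we obtain the following.

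\begin{theorem}
\label{thm:grid}
Fix $d$, $k$ and $p>0$. Given $n$ labeled points in $\R^d$, whose coordinates and labels are integers in $[-\Delta,\Delta]$, one can $(1+\eps)$-approximate the best fit of a convex model, under any symmetric price, with probability at least $1/2$. The algorithm takes $n\cdot\poly(\log(n\Delta),1/\eps)$ time, and evaluates the norm $\poly(\log(n\Delta),1/\eps)$ times.
\end{theorem}

The degrees and coefficients of these polynomials are computable from $d$ and $k$. Since $(\ln n)^a\le a^an$, for $\Delta=n^{O(1)}$ this is a fixed-parameter algorithm in $d$, $k$ and $\eps$.

\begin{remark}
For one neuron, Theorem~\ref{thm:grid} holds for arbitrary real data, with no dependence on $\Delta$. Use the convex set $\{r_i\le t\}$ in place of $\mathsf{U}(i,t)$, and omit the lower constraints and the kernels. The claim in the proof of Lemma~\ref{lem:good} is then immediate. In place of Lemma~\ref{lem:range}, compute $\alpha=\min_\theta\max_ir_i(\theta)$ as in \cite{FHN22}. If $\alpha=0$ we are done, and otherwise we take $\beta=n^{1/p}\alpha$.
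\end{remark}

\section{A Lower Bound for Two or More Neurons}
\label{sec:lower}

We reduce from \textsc{Multicolored Clique}. The input is a graph with vertices $(c,i)$, where $c\in\{1,\ldots,q\}$ is a color and $i\in\{1,\ldots,N\}$. The question is whether there is a clique of the form $(1,\sigma_1),\ldots,(q,\sigma_q)$. This problem is W[1]-hard with respect to $q$, and under ETH it cannot be solved in $f(q)N^{o(q)}$ time \cite{CFK15}.

We store the numbers $\sigma_c$ in the \emph{exponents} of the weights, where even a large multiplicative error cannot erase them. Exponentially growing coordinates were used in a similar spirit to rule out coresets for two slabs \cite{Har04}. Fix an integer $G\ge1$, which will be the gap.

\subsection{The Maximum of Two Affine Functions}

Let $\Lambda=35G$ and $M=2\Lambda^N$. Denote the standard unit vectors of $\R^{2q}$ by $e_c^+$ and $e_c^-$, for $c=1,\ldots,q$. For $\tau=1,\ldots,N-1$, let
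\[
  g^+_{c,\tau}=\Lambda^{N+1-\tau}e_c^+\qquad\text{and}\qquad g^-_{c,\tau}=\Lambda^{\tau+1}e_c^-.
\]
Also, let $g^+_{c,N}=g^-_{c,0}=0$. The vector $g^+_{c,\tau}$ will test whether $\sigma_c>\tau$, and $g^-_{c,\tau}$ will test whether $\sigma_c\le\tau$. The instance $P$ consists of the following labeled points $(u,v,s)\in\R^{2q}\times\R^{2q}\times\R$.
\begin{enumerate}[label=(P\arabic*),itemsep=0pt]
\item The points $(0,0,s)$, with label $[s]_+$, for $s\in\{0,\pm M,\pm2M\}$.
\item The points $(\pm Me,0,-2M)$, with label $0$, and $(0,\pm Me,2M)$, with label $2M$, for each standard unit vector $e$.
\item The point $(0,\,-g^+_{c,\tau}-g^-_{c,\tau},\,-\Lambda)$, with label $-\Lambda$, for each $c$ and $1\le\tau<N$.
\item The points $(-g^+_{c,\tau},-g^-_{c,\tau},0)$ and $(-g^-_{c,\tau},-g^+_{c,\tau},0)$, with label $0$, for each $c$ and $1\le\tau<N$.
\item The point $(-g,0,\Lambda)$, with label $0$, for each pair of nonadjacent vertices $(c,i)$ and $(c',i')$ with $c\ne c'$. Here $g=g^+_{c,i}+g^-_{c,i-1}+g^+_{c',i'}+g^-_{c',i'-1}$.
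\end{enumerate}
All these points have $\ell_1$-norm at most $R=3M$.

\begin{lemma}
\label{lem:yes}
If there is a multicolored clique, then there are linear functions $A$ and $B$, with coefficients in $[0,1]$, such that all the residuals of $\max(A,B)$ on $P$ are at most $1$.
\end{lemma}

\begin{proof}
Let $a=\sum_c(\Lambda^{\sigma_c-N-1}e_c^++\Lambda^{-\sigma_c}e_c^-)$, and set $A=\ip{a}{u}+s$ and $B=\ip{a}{v}$. The points of (P1) and (P2) are fitted exactly. Next, we have
\[
  \ip{a}{g^+_{c,\tau}}=\Lambda^{\sigma_c-\tau}\qquad\text{and}\qquad
  \ip{a}{g^-_{c,\tau}}=\Lambda^{\tau+1-\sigma_c}.
\]
If $\sigma_c>\tau$, then the first number is at least $\Lambda$ and the second lies in $(0,1]$. If $\sigma_c\le\tau$, the roles are reversed. So at a point of (P3) we have $A=-\Lambda\ge B$, and at a point of (P4) we have $\max(A,B)\in[-1,0]$.

For a point of (P5), one of its two vertices is not in the clique. Say $\sigma_c\ne i$. Then $\ip{a}{g^+_{c,i}}\ge\Lambda$ or $\ip{a}{g^-_{c,i-1}}\ge\Lambda$, and hence $A\le0=B$.
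\end{proof}

\begin{lemma}
\label{lem:no}
If there are affine functions $A$ and $B$ such that all the residuals of $\max(A,B)$ on $P$ are at most $G$, then there is a multicolored clique.
\end{lemma}

\begin{proof}
Write $A(s)$ for $A(0,0,s)$, and similarly for $B$. We start with (P1). By symmetry, assume that $A(2M)\ge2M-G$. Since $A(0)\le G$, we get $A(-M)\le2G-M$ and $A(-2M)\le3G-2M$. Both bounds are less than $-G$, so $B(-M)$ and $B(-2M)$ lie in $[-G,G]$. Extrapolating, $|B(s)|\le5G$ for $|s|\le M$. In particular $B(M)<M-G$, so $|A(s)-s|\le G$ for $s=M$ and $s=2M$. Extrapolating again, we conclude that
\begin{equation}
\label{eq:axis}
  |A(s)-s|\le5G\quad\text{and}\quad|B(s)|\le5G,\qquad\text{for }|s|\le M.
\end{equation}

If $\gamma$ is a coefficient of $u$ in $B$, then (P2) gives $B(-2M)\pm\gamma M\le G$. So $|\gamma|\le2G/M=G\Lambda^{-N}$. The same bound holds for the coefficients of $v$ in $A$. Thus, at a point of (P4), these coefficients contribute at most $G$ in absolute value.

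Let $a$ be the vector of coefficients of $u$ in $A$, and let $b$ be the vector of coefficients of $v$ in $B$. Fix $c$ and $\tau$, and omit them from the notation. At each point of (P4), one of $A$ and $B$ is at least $-G$. By \eqref{eq:axis},
\[
  \min\bigl(\ip{a}{g^+},\ip{b}{g^-}\bigr)\le7G
  \qquad\text{and}\qquad
  \min\bigl(\ip{a}{g^-},\ip{b}{g^+}\bigr)\le7G.
\]
At the point of (P3) we have $B\le-\Lambda+G$, and so $\ip{b}{g^++g^-}\ge\Lambda-6G=29G$. Hence one of $\ip{b}{g^+}$ and $\ip{b}{g^-}$ exceeds $7G$, which implies that
\begin{equation}
\label{eq:exclusive}
  \min\bigl(\ip{a}{g^+_{c,\tau}},\ip{a}{g^-_{c,\tau}}\bigr)\le7G.
\end{equation}

Let $\sigma_c$ be the least $i\ge1$ with $\ip{a}{g^+_{c,i}}\le7G$. It exists, since $g^+_{c,N}=0$. We also have $\ip{a}{g^-_{c,\sigma_c-1}}\le7G$. This is trivial if $\sigma_c=1$, and follows from \eqref{eq:exclusive} otherwise. Suppose that $(c,\sigma_c)$ and $(c',\sigma_{c'})$ are not adjacent, for some $c\ne c'$. Their point in (P5) has $\ip{a}{g}\le28G$. So at this point $A\ge\Lambda-5G-28G=2G$, while the label is $0$, a contradiction.
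\end{proof}

\subsection{From Two Affine Functions to \texorpdfstring{$k$}{k} Neurons}

Fix $k\ge2$. We add one coordinate $z$, and use it to keep all but one of the neurons busy far from $P$. As in \cite{FH23}, this is done by placing on a line data that requires all the available breakpoints. Let $W=5G$, $Z=10WR$, and $z_j=-(j-1)Z$, for $j=1,\ldots,k$. Define
\[
  h(z)=\sum_{j=1}^kj\,[z-z_j]_+.
\]
The instance $P'$ lies in dimension $d=4q+2$. For each point $x$ of $P$, with label $y$, it has the \emph{main point} $(x,0)$, with label $y+h(0)$. It also has the \emph{guards} $(x,z)$, with label $h(z)$. Here $x$ is the origin or a standard unit vector of $\R^{4q+1}$, and $z$ is one of the numbers $Z$, $-kZ$, $z_j$ and $z_j\pm W$, for $j=1,\ldots,k$.

\begin{lemma}
\label{lem:lift}
If there is a multicolored clique, then some positive network with $k$ neurons has all its residuals on $P'$ at most $2$. Otherwise, every network with $k$ neurons, with any signs, has a residual larger than $G$.
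\end{lemma}

\begin{proof}
Given a clique, take $A$ and $B$ from Lemma~\ref{lem:yes}, and let
\[
  \phi(x,z)=[z+A(x)-B(x)]_++[2(z+Z)+B(x)]_++\sum_{j=3}^k[j(z-z_j)]_+.
\]
At a guard we have $|A-B|\le1$ and $|B|\le1$, so the residual is at most $2$. At a main point we have $|B|\le R\le2Z$, so $\phi=\max(A,B)+h(0)$, and the residual is at most $1$.

Conversely, let $\phi$ be a network with all its residuals at most $G$. Restrict it to the line containing the guards with a given $x$. Its second difference at $z_j-W$, $z_j$, $z_j+W$ is at least $jW-4G>0$. So some neuron with a positive sign has its breakpoint in the \emph{window} $(z_j-W,z_j+W)$. The $k$ windows are disjoint. Hence all the neurons are positive, and each window contains the breakpoint of exactly one of them.

It follows that $\phi$ is affine on each of the $k+1$ intervals outside the windows. Each such interval contains two guards at distance at least $Z-2W\ge40G$. So on it, the slopes of $\phi$ and $h$ differ by at most $1/20$. Therefore, for the neuron of the $j$th window, the absolute value of the coefficient of $z$ is within $1/10$ of $j$. This coefficient does not depend on $x$, so the same neuron serves the $j$th window on all the guard lines.

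The breakpoint of this neuron is at $z=\zeta_j(x)$, where $\zeta_j$ is affine. At the origin and at the standard unit vectors we have $|\zeta_j-z_j|<W$. So $|\zeta_j(x)-z_j|\le W(1+2R)<Z$ for every $x\in P$. For $j\ge2$ this gives $\zeta_j(x)<0$, and so the $j$th neuron is active at all the main points or at none of them. On the main points, $\phi-h(0)$ thus has the form $B+[C]_+=\max(B+C,B)$, where $B$ and $C$ are affine. By Lemma~\ref{lem:no}, there is a multicolored clique.
\end{proof}

The instance $P'$ has $n=O(q^2N^2+kq)$ points, and neither $n$ nor $d$ depends on $G$. Its bit length is polynomial in $q$, $N$ and $\log G$. Suppose that we have an algorithm with approximation ratio $\xi=g(d)2^{n^c}$. Choose an integer $G\ge2(\xi n)^{1/p}$ with $\log G=O(\log(2\xi n))$. If there is a clique, then the optimal price is at most $2^pn$, so all the residuals of the returned network are at most $G$. If there is no clique, this is impossible. Since $d=4q+2$, and the bit length is $N^{O(1)}$ times a computable function of $q$, we get the following.

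\begin{theorem}
\label{thm:lower}
Fix $k\ge2$, $p>0$ and a constant $c$, and let $f$ and $g$ be computable functions. Unless $\mathrm{FPT}=\mathrm{W[1]}$, no algorithm with running time $f(d)L^{O(1)}$ approximates the best network with $k$ neurons within the ratio $g(d)2^{n^c}$. Under ETH, the same holds for running time $f(d)L^{o(d)}$. Both statements remain true for positive networks.
\end{theorem}

\section{The Main Result and Some Applications}
\label{sec:main}

Theorems~\ref{thm:reduction}, \ref{thm:grid} and~\ref{thm:lower} together give our main result.

\begin{theorem}
\label{thm:main}
Consider fitting a network with $k$ ReLU neurons to $n$ labeled points in $\R^d$, where the price is the sum of the $p$th powers of the residuals, and $p$ is fixed.
\begin{enumerate}[label=(\Alph*),itemsep=2pt]
\item For $k=1$ and $p\ge0$, a $(1+\eps)$-approximation can be computed in time
\[
  (O(1/\eps))^{d+1}\poly(L,1/\eps).
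\]
For fixed $d$, the time is $O(n\log n+n/\eps^{d+1})$. An $O(d)$-approximation can be computed in $\poly(L)$ time.
\item For every $k\ge2$ and $p>0$, there is no $2^{\poly(n)}$-approximation in $f(d)\poly(L)$ time, unless $\mathrm{FPT}=\mathrm{W[1]}$. This holds also for positive networks.
\item For fixed $d$, $k$ and $p>0$, and integer data in $[-\Delta,\Delta]$, the best positive network can be $(1+\eps)$-approximated in $n\cdot\poly(\log(n\Delta),1/\eps)$ time.
\end{enumerate}
The algorithms are randomized, and succeed with probability at least $1/2$.
\end{theorem}

\begin{proof}
Only (A) remains to be proved. We handle the two signs of the neuron separately, and return the better solution. First we minimize the largest residual, which takes $O(\log n)$ linear programs \cite{FHN22}. If it is zero, we are done. Otherwise, let $\mu$ be its $p$th power. Then $\mu\le\opt\le n\mu$, so one of $O(\log n)$ known powers of two, $U$, satisfies $\opt\le U\le2\opt$.

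For each candidate $U$, we apply Theorem~\ref{thm:reduction}(A) to the functions $f_i=r_i^p$, with $D=d+1$. We perform $O((67/\eps)^{d+1})$ trials, and keep the cheapest point. For the right $U$, with probability at least $0.9$, its price is at most $\opt+\eps U/2\le(1+\eps)\opt$. The $O(d)$-approximation is obtained in the same way from Theorem~\ref{thm:reduction}(B), with a constant number of trials per candidate.

For $p>0$ we use the ladders $C_{i,j}=\{r_i\le s_j\}$, where $s_j$ is a rational number with polynomially many bits and $j\delta\le s_j^p\le(j+1)\delta$. For $p=0$ we use the sets $\{f_i\le j\delta\}$. Each constraint is given by at most two linear inequalities, so a trial takes $\poly(L,1/\eps)$ time. It suffices to evaluate prices up to a factor of $1+\eps$, and to divide $\eps$ by a constant.

For fixed $d$, a trial takes $O(n)$ time. We first run the algorithm with $\eps=1$, in $O(n\log n)$ time. With probability at least $0.9$, the price it finds lies in $[\opt,2\opt]$. We then use this price as the only candidate for $U$.
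\end{proof}

\begin{remark}
The exponent of $1/\eps$ in (A) is optimal up to a constant factor. The reduction in \cite[Theorem~1]{FHN22} maps a graph with $N$ vertices and $q$ colors to an instance in dimension $2q$. Its proof shows that the optimal price is at most $N-q$ if there is a multicolored clique, and at least $N-q+N^{-O(1)}$ otherwise. So an approximation with $\eps=N^{-O(1)}$ distinguishes the two cases. A running time of $f(d)(L/\eps)^{o(d)}$ would thus refute ETH, or its randomized version if the algorithm is randomized.
\end{remark}

\subsection{Applications}

\subsubsection{Sums of Quasiconvex Functions}

Minimizing the \emph{maximum} of quasiconvex functions is known as quasiconvex programming. For functions of constant complexity with compact sublevel sets, in fixed dimension, it takes expected linear time \cite{ABE99}. For the \emph{sum}, the general approximation scheme of Vigneron \cite{Vig14} for algebraic functions has a running time in which the exponent of $n$ grows with the dimension. In the proof of Theorem~\ref{thm:main}(A), we can use \cite{ABE99} to compute $\mu$, and use the sublevel sets as ladders. This yields the following.

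\begin{theorem}
Fix $D$, and let $f_1,\ldots,f_n$ be nonnegative quasiconvex functions on a compact convex domain in $\R^D$. Assume that the functions and the domain are semi-algebraic, of constant complexity. Then a $(1+\eps)$-approximation to the minimum of $\sum_if_i$ can be computed in $O(n\log n+n/\eps^D)$ time, with probability at least $1/2$.
\end{theorem}

One example is locating a point $\theta\in\R^3$ from its images in $n$ cameras. The reprojection error in the $i$th camera has the form $\|A_i\theta+b_i\|/(\ip{c_i}{\theta}+e_i)$. It is quasiconvex on any compact convex region in front of the cameras \cite{HS04}, and so is its square. Over such a region of constant complexity, the least squares solution can therefore be $(1+\eps)$-approximated in $O(n\log n+n/\eps^3)$ time.

\subsubsection{Max-Affine Regression}

Here one fits the maximum of $k$ affine functions to the data. This is a convex model, so Theorem~\ref{thm:grid} applies. For $k=2$, Lemmas~\ref{lem:yes} and~\ref{lem:no} give a lower bound directly, by the argument preceding Theorem~\ref{thm:lower}.

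\begin{theorem}
For fixed $d$, $k$ and $p>0$, max-affine regression on integer data in $[-\Delta,\Delta]$ can be $(1+\eps)$-approximated in $n\cdot\poly(\log(n\Delta),1/\eps)$ time, with probability at least $1/2$. For unrestricted integer data, even for $k=2$, there is no $2^{\poly(n)}$-approximation in $f(d)\poly(L)$ time, unless $\mathrm{FPT}=\mathrm{W[1]}$.
\end{theorem}

\section{Conclusions}
\label{sec:conclusions}

We showed that a single ReLU neuron can be trained to within a factor of $1+\eps$ in fixed-parameter time, and that for two or more neurons even an exponential ratio is W[1]-hard to achieve. The algorithm for one neuron is simple: it draws a random tolerance for each point, solves a convex program, and repeats. We do not know how to derandomize it within the same running time.

The algorithm of Section~\ref{sec:grid} is far from practical. The degree of its polylogarithmic factor, inherited from Lemma~\ref{lem:kernel}, is doubly exponential in $k$. It would be interesting to make this degree polynomial in $d$ and $k$.

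Finally, our lower bound uses large numbers, while our algorithm for small integers uses the convexity of the network. Neither applies to two or three neurons with mixed signs on integer data of polynomial magnitude, and this restricted case remains open.

\end{document}
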